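\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Explicit boundary asymptotics of Aharonov--Bohm eigenvalues]
{Explicit boundary asymptotics of Aharonov--Bohm eigenvalues for
arbitrary circulation and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the Dirichlet eigenvalues of an
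Aharonov--Bohm operator whose pole tends to the boundary of a planar
domain. The circulation, the multiplicity of the limit eigenvalue and
the path of the pole are arbitrary, and the domain is any simply
connected one of finite area. For a simple eigenvalue the leading term
is an explicit polynomial in a conformal coordinate, and we determine
the sign of the eigenvalue variation in a whole neighborhood of the
boundary point. At all but finitely many boundary points, an eigenvalue
of multiplicity $m$ splits into $m$ branches, with alternating signs and
rates $d^2,d^4,\dots,d^{2m}$, where $d$ is the conformal distance of the
pole from the boundary. The proof combines an exactly solvable limit
problem with a Carleman-type analysis of eigenfunctions at prime ends.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectrum of a planar Aharonov--Bohm
operator whose pole is close to a Dirichlet boundary. The potential with
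pole $c\in\R^2\simeq\C$ and circulation $\alpha$ is
\[
A_c=\alpha\,\nabla\arg(\,\cdot-c).
\]
Its magnetic field is concentrated at $c$. Nevertheless it affects the
Dirichlet eigenvalues of $(i\nabla+A_c)^2$ in a domain $\Omega\ni c$,
unless $\alpha$ is an integer. By gauge invariance we take
$\alpha\in(0,1)$.

The dependence of these eigenvalues on $c$ has been studied mostly for
$\alpha=1/2$, where their critical points are related to nodal sets and
to spectral minimal partitions \cite{NT,BNNT}. For a pole tending to an
interior point, sharp asymptotics are given in \cite{AF1,AF2} for simple
eigenvalues, and the splitting of double ones is studied in \cite{AF3}.
Other circulations and colliding poles are treated in
\cite{AFNN2,FNOS,FNS}. Some constants were computed in \cite{AFL} for two
half-integer poles colliding on an axis of symmetry.

If $\Omega$ is simply connected and $c$ tends to $c_0\in\partial\Omega$,
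the $N$-th magnetic eigenvalue tends to the $N$-th Dirichlet eigenvalue
$\lambda_N$ of the Laplacian \cite{BNNT,Lena}. For $\alpha=1/2$,
one-sided estimates of the rate, also at corners, were proved in
\cite{NNT}, and the exact rate at points where no nodal line ends was
found in \cite{Nys}. To our knowledge, the best result so far is that of
Abatangelo, Felli, Noris and Nys \cite[Theorem 2.1]{AFNN}. They assume
that $\alpha=1/2$, that $\lambda_N$ is simple, that $\Omega$ is of class
$C^{2,\gamma}$, and that $c$ moves on a line with a non-tangential
direction $p$. If the limit eigenfunction vanishes at $c_0$ with order
$j$ and leading coefficient $\beta$, they prove that
\begin{equation}\label{eq:old}
\frac{\lambda_N-\lambda_N(c)}{|c-c_0|^{2j}}\to|\beta|^2\,\mathfrak c_p .
\end{equation}
The constant $\mathfrak c_p$ is characterized there by a minimization
problem with a crack. Its sign is found for $2j-1$ directions. It
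vanishes in at least $2j-2$ others, along which the behavior of the
eigenvalue is left undetermined. More recently, Felli, Roychowdhury and
Siclari \cite{FRS} studied Neumann conditions with $\alpha=1/2$. In that
case the rate is logarithmic, and the largest branch of a multiple
eigenvalue separates from the others.

We remove all four assumptions behind \eqref{eq:old} and compute the
constant. In the setting of \cite{AFNN} our formula reads
\begin{equation}\label{eq:legendre}
\mathfrak c_p=\frac{\pi j}{2}\bigl(L_j(p_2)^2-L_{j-1}(p_2)^2\bigr),
\end{equation}
where $L_j$ is the Legendre polynomial and $p_2$ is the component of $p$
tangent to the boundary. For every circulation the leading coefficient
vanishes in exactly $2j-2$ non-tangential directions. Each of them is the
limit direction of a single curve on which the magnetic eigenvalue is
equal to $\lambda_N$ (Theorem \ref{t:simple}). For a multiple eigenvalue
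we obtain the asymptotics of all symmetric functions of the variations,
uniformly in the direction, and we deduce those of the individual
branches outside finitely many directions (Theorem \ref{t:multiple}).

\section{Statement of the main results}

Let $\Omega\subset\C$ be a simply connected domain of finite area.
Nothing is assumed about its boundary. Let $\rho\in C^1(\Omega)$ be a
positive weight with $\rho$ and $\nabla\rho$ bounded. We fix a conformal
map $f$ from $\HH=\{z=x+iy:y>0\}$ onto $\Omega$, and place the pole at
$f(a)$, where
\[
a=b+id=|a|e^{i\theta}\in\HH .
\]
We denote by $\lambda_1^a\le\lambda_2^a\le\cdots$ the eigenvalues of
\[
(i\nabla+A_{f(a)})^2\varphi=\lambda\rho\varphi\quad\text{in }\Omega,
\qquad\varphi=0\quad\text{on }\partial\Omega .
\]
The form domain is the completion of
$C_c^\infty(\Omega\setminus\{f(a)\})$ in the norm
$\|(i\nabla+A_{f(a)})\varphi\|_{L^2}$. We denote by $\lambda_k$ the
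Dirichlet eigenvalues of $-\Delta\varphi=\lambda\rho\varphi$. We study
the limit $a\to0$. By the choice of $f$, this covers convergence of the
pole to any prime end of $\Omega$.

Put $q=(\rho\circ f)|f'|^2$, and suppose that
\[
\lambda_{N-1}<\lambda:=\lambda_N=\dots=\lambda_{N+m-1}<\lambda_{N+m},
\]
with $\lambda_0=0$. Let $E$ be the space of the functions
$\varphi\circ f$, where $\varphi$ is a real eigenfunction for $\lambda$.
We prove in Section \ref{s:local} that $E$ has an
$L^2(\HH,q)$-orthonormal basis $u_1,\dots,u_m$, unique up to signs, such
that
\begin{equation}\label{eq:orders}
s^{-j_r}u_r(sz)\to\beta_r\Im z^{j_r}
\quad\text{in }C^1_{\rm loc}(\overline\HH)\text{ as }s\to0^+,
\end{equation}
with integers $1\le j_1<\dots<j_m$ and $\beta_r\in\R\setminus\{0\}$. We
call $j_1,\dots,j_m$ the \emph{orders} of $E$ at $0$.

For $\gamma\in(0,1)$ define the polynomials $p_k^\gamma=p_k^\gamma(a)$ by
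\begin{equation}\label{eq:gen}
\sum_{k\ge1}p_k^\gamma s^{k-1}=(1-as)^{-1-\gamma}(1-\bar as)^{\gamma-1},
\qquad
p_k^\gamma=\sum_{n=0}^{k-1}
\frac{(1+\gamma)_n(1-\gamma)_{k-1-n}}{n!\,(k-1-n)!}\,a^n\bar a^{k-1-n},
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. All the constants in our results come
from the Hermitian matrix
\begin{equation}\label{eq:M}
M_{kl}(a)=\frac{2\pi\alpha(1-\alpha)\,d}{i(k+l)}
\Bigl(a\,p_k^{1-\alpha}p_l^{\alpha}
-\overline{a\,p_k^{\alpha}p_l^{1-\alpha}}\Bigr),\qquad k,l\ge1 .
\end{equation}

\begin{theorem}\label{t:simple}
Let $\lambda_N$ be simple, $j=j_1$ and $\beta=\beta_1$. The following
statements hold as $a\to0$ in $\HH$ in an arbitrary way.
\begin{enumerate}[\rm(i)]
\item We have
\[
\lambda_N^a-\lambda_N=\frac{2\pi\alpha(1-\alpha)}{j}\,\beta^2\,d\,
\Im\bigl(a\,p_j^\alpha p_j^{1-\alpha}\bigr)+o\bigl(d^2|a|^{2j-2}\bigr).
\]
The main term equals $\beta^2M_{jj}(a)$.
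\item The map $a\mapsto\lambda_N^a$ is $C^1$ for small $a\in\HH$, and
\[
\partial_a\lambda_N^a=-2\pi i\,\alpha(1-\alpha)\,\beta^2\,d\,
p_j^\alpha p_j^{1-\alpha}\,(1+o(1))\ne0 .
\]
\item The function $\theta\mapsto M_{jj}(e^{i\theta})$ has exactly $2j-2$
zeros $\theta_k$ in $(0,\pi)$, and its derivative $m_k$ at $\theta_k$ is
not zero. Near $0$, the set $\{a\in\HH:\lambda_N^a=\lambda_N\}$ consists
of exactly $2j-2$ disjoint $C^1$ arcs $\theta=\Theta_k(|a|)$, with
$\Theta_k(0^+)=\theta_k$. The difference $\lambda_N^a-\lambda_N$ is
positive next to the real axis and changes sign across each arc. If
$a\to0$ and $\theta\to\theta_k$, then
\[
\lambda_N^a-\lambda_N=\beta^2|a|^{2j}
\bigl(\theta-\Theta_k(|a|)\bigr)(m_k+o(1)).
\]
\end{enumerate}
\end{theorem}

For example,
\[
M_{11}=2\pi\alpha(1-\alpha)d^2,\qquad
M_{22}=4\pi\alpha(1-\alpha)d^2\bigl(2b^2-\alpha(1-\alpha)d^2\bigr).
\]

\begin{corollary}\label{c:main}
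\begin{enumerate}[\rm(i)]
\item If $\alpha=1/2$, then
$M_{jj}(e^{i\theta})=\frac{\pi j}2
\bigl(L_{j-1}(\cos\theta)^2-L_j(\cos\theta)^2\bigr)$, and the constant in
\eqref{eq:old} is given by \eqref{eq:legendre}.
\item If $\lambda_N$ is simple, the $N$-th magnetic eigenvalue, as a
function of the pole, has no critical point outside some compact subset
of $\Omega$.
\end{enumerate}
\end{corollary}

For general $m$, let $\mu_1,\dots,\mu_m$ be the variations
$\lambda_{N+k-1}^a-\lambda$, $1\le k\le m$, arranged so that
$|\mu_1|\ge\dots\ge|\mu_m|$. Let $e_r(\mu)$ be their $r$-th elementary
symmetric function. We put
\[
t_r=d^r|a|^{j_r-r},\qquad T_r=(t_1\cdots t_r)^2,\qquad
\delta_r(\theta)=T_r^{-1}\det\bigl(M_{j_kj_l}(a)\bigr)_{k,l\le r},
\]
with $T_0=\delta_0=1$. By homogeneity, $\delta_r$ depends only on
$\theta$. Finally, let
\begin{equation}\label{eq:sigma}
\sigma_k=\frac{\pi\,4^k\,(k!)^2\,(\alpha)_k(1-\alpha)_k}{(2k-1)!\,(2k)!},
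\qquad
V_r=\det\Bigl(\tbinom{j_k}{l}\Bigr)_{k,l\le r}
=\prod_{k\le r}\frac{j_k}{k!}\prod_{k<l\le r}(j_l-j_k)>0 .
\end{equation}

\begin{theorem}\label{t:multiple}
Let $1\le r\le m$. Then $\delta_r$ is a trigonometric polynomial with at
most $2\sum_{k\le r}(j_k-k)$ zeros in $(0,\pi)$, and
\begin{equation}\label{eq:delta0}
\delta_r(0)=\delta_r(\pi)=V_r^2\prod_{k\le r}(-1)^{k-1}\sigma_k\ne0 .
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}[\rm(i)]
\item As $a\to0$ in $\HH$ in an arbitrary way,
\[
e_r(\mu)=T_r\bigl(\beta_1^2\cdots\beta_r^2\,\delta_r(\theta)+o(1)\bigr).
\]
\item If $a\to0$ and $\theta$ stays away from the zeros of
$\delta_{r-1}$, which includes every tangential approach, then
\[
\mu_r=d^{2r}|a|^{2j_r-2r}
\Bigl(\beta_r^2\,\frac{\delta_r(\theta)}{\delta_{r-1}(\theta)}+o(1)\Bigr).
\]
\item At all but finitely many prime ends, the orders of $E$ are
$1,\dots,m$. If $0$ corresponds to such a prime end, then
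\[
\mu_r=(-1)^{r-1}\sigma_r\,\beta_r^2\,d^{2r}(1+o(1))
\]
as $a\to0$ in an arbitrary way. In particular, $\lambda$ splits into $m$
simple eigenvalues.
\end{enumerate}
\end{theorem}

In the finitely many directions excluded in (ii), statement (i) remains
valid, but we do not claim a formula for the single branch $\mu_r$.

\begin{remark}
Suppose that $\Omega$ is a Jordan domain of class $C^{1,\gamma}$ near
$c_0=f(0)$. Then $f'$ is continuous and non-zero up to the boundary near
$0$ \cite[Chapter 3]{Pom}. If we normalize $|f'(0)|=1$, then $d$ and
$|a|$ are asymptotic to the distances of the pole from $\partial\Omega$
and from $c_0$, and $\theta$ is, up to $o(1)$, the angle with the
tangent. If instead two $C^{1,\gamma}$ arcs meet at $c_0$ with an angle
$\vartheta\in(0,2\pi)$, then $|f(a)-c_0|$ is asymptotic to a multiple of
$|a|^{\vartheta/\pi}$. The exponent $2j$ then becomes $2j\pi/\vartheta$.
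\end{remark}

\subsection{Formulation in the half-plane and limit profile}

The pull-back of $A_{f(a)}$ by $f$ differs from $A_a$ by the gradient of
the smooth function $\alpha\arg\frac{f(z)-f(a)}{z-a}$. As in
\cite{FNOS,FRS}, we trade the potential for a cut. Let $\Gamma_a$ be the
segment $[b,a]$, and take $\arg(z-a)\in(-\frac\pi2,\frac{3\pi}2)$ on
$\HH\setminus\Gamma_a$. Let $\cH$ and $\cH_a$ be the completions of
$C_c^\infty(\HH)$ and of
\[
\mathcal C_a=\bigl\{e^{-i\alpha\arg(z-a)}\phi:
\phi\in C_c^\infty(\HH\setminus\{a\})\bigr\}
\]
in the norm $\|v\|=\|\nabla v\|_{L^2}$, where the gradient is taken off
the cut. We write $\langle v,\phi\rangle=\int_\HH qv\bar\phi$ and
$|v|_q^2=\langle v,v\rangle$. Then $\lambda_k$ and $\lambda_k^a$ are the
eigenvalues of $\|v\|^2$ relative to $|v|_q^2$, on $\cH$ and on $\cH_a$
respectively. A function vanishing near $\Gamma_a$ belongs to $\cH$ if
and only if it belongs to $\cH_a$. The map $v\mapsto v(b+d\,\cdot)$ is an
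isometry of $\cH_a$ onto $\cH_i$.

Let
\[
S(z)=(z-a)^{1-\alpha}(z-\bar a)^\alpha
\]
be the branch that is holomorphic off $[\bar a,a]$ and asymptotic to $z$
at infinity. For a polynomial $P$ we set
\begin{equation}\label{eq:profile}
R_P=[P/S]_+,\qquad F_P=S\,R_P,\qquad
\Psi_P(z)=\frac{F_P(z)-F_P(\bar z)}{2i},\qquad
\psi_P(z)=\frac{P(z)-P(\bar z)}{2i},
\end{equation}
where $[\,\cdot\,]_+$ is the polynomial part at infinity. These functions
do not change when a constant is added to $P$.

\begin{theorem}\label{t:profile}
In the setting of Theorem \ref{t:simple}, let $\varphi^a\in\cH_a$ be the
eigenfunction for $\lambda_N^a$ with $|\varphi^a|_q=1$ and
$\langle\varphi^a,u_1\rangle>0$. If $a\to0$ and
$\theta\to\theta_*\in[0,\pi]$, then
\begin{equation}\label{eq:P}
\frac{\varphi^a(b+dz)}{d|a|^{j-1}}\to\Psi_P(z),\qquad\text{where}\quad
P(z)=\lim\,\beta\,\frac{(b+dz)^j-b^j}{d|a|^{j-1}}
\end{equation}
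and $\Psi_P$ has its pole at $i$. The convergence is in
$C^1_{\rm loc}(\HH\setminus\{i\})$, up to both sides of the cut.
\end{theorem}

\subsection{Organization of the paper and main ideas}

In Section \ref{s:profile} we solve the limit problem. The form of
\eqref{eq:profile} is the classical one for a Riemann--Hilbert problem on
an arc \cite{Mus}. We compute the energy by differentiating with respect
to the position of the pole, a device also used for two vortices in
\cite{Bog}. In Section \ref{s:M} we study the matrix $M$. Its leading
principal minors turn out to be Hankel determinants of a Jacobi weight.

In Section \ref{s:local} we adapt the method of Carleman \cite{Car} and
Hartman--Wintner \cite{HW} to the weight $q$, which may be unbounded. The
only inputs are the finiteness of the area and Koebe's distortion
theorem. This replaces the Almgren-type monotonicity formula of
\cite{NNT,AFNN}.

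In Section \ref{s:blow} we reduce the problem to an $m\times m$ matrix,
in the spirit of the lemma on small eigenvalues of Colin de Verdi\`ere
\cite{CdV}. Sorting an eigenspace by order of vanishing is an idea taken
from \cite{ALM}; see also \cite{AF3}. As in \cite{NNT}, we blow up at the
projection $b$ and at the scale $d$, which is what allows tangential
paths. Section \ref{s:end} completes the proofs. The appendix contains
the weighted inequalities used throughout.

\subsection{Notation}
\begin{itemize}
\item $D_R(c)$ is the open disk with center $c$ and radius $R$, and
$D_R=D_R(0)$.
\item $\partial,\bar\partial$ and $\partial_a,\partial_{\bar a}$ are
Wirtinger derivatives. For holomorphic $F$, we put
$F^*(z)=\overline{F(\bar z)}$.
\item $\chi$ is a smooth radial function, equal to $1$ on $D_2$ and to
$0$ outside $D_3$.
\item When working along a sequence of poles, we omit the index.
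\end{itemize}

\section{Limit profile}\label{s:profile}

Since $P/S-R_P=O(1/z)$, for $|z|>|a|$ we have an expansion
\[
F_P(z)=P(z)+\sum_{l\ge0}c_l(P)z^{-l}.
\]
For polynomials $P$ and $Q=\sum Q_lz^l$ we define the sesquilinear form
\begin{equation}\label{eq:form}
\cM_a(P,Q)=\frac1{2i}\oint F_P\,(Q^*)'\,dz
=\pi\sum_{l\ge1}l\,c_l(P)\,\overline{Q_l},
\end{equation}
where the contour turns once counterclockwise around $[\bar a,a]$. We
indicate the pole by a superscript when needed. The identity
$S^a(b+dz)=d\,S^i(z)$ gives
\begin{equation}\label{eq:cov}
R^i_{P(b+d\,\cdot)}(z)=d\,R^a_P(b+dz),\qquad
\cM_a(P,Q)=\cM_i\bigl(P(b+d\,\cdot),Q(b+d\,\cdot)\bigr).
\end{equation}

\begin{lemma}\label{l:coef}
For $k,l\ge1$ we have $\cM_a(z^k,z^l)=M_{kl}(a)$ and
\begin{equation}\label{eq:dM}
\partial_aM_{kl}=-2\pi i\,\alpha(1-\alpha)\,d\,p_k^{1-\alpha}p_l^\alpha,
\qquad R_{z^k}(a)=p_k^{1-\alpha},\qquad R_{z^k}^*(a)=p_k^\alpha .
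\end{equation}
\end{lemma}

\begin{proof}
We regard $a$ and $\bar a$ as independent variables. Then $c_l(z^k)$ is a
homogeneous polynomial of degree $k+l$ in them. Let $Y$ be the polynomial
part of
\[
\frac{z^k}{(z-a)S}=z^{k-2}(1-a/z)^{\alpha-2}(1-\bar a/z)^{-\alpha}.
\]
By \eqref{eq:gen}, the coefficient of $z^{-1}$ in this expansion is
$p_k^{1-\alpha}$. Multiplying by $z-a$ we find
\[
R_{z^k}=(z-a)Y+p_k^{1-\alpha}.
\]
This gives $R_{z^k}(a)$. It also gives $R^*_{z^k}(a)$, because $S^*$ is
$S$ with $\alpha$ replaced by $1-\alpha$.

From $\partial_aS=-(1-\alpha)S/(z-a)$ we get
$\partial_aR_{z^k}=(1-\alpha)Y$, and hence
\[
\partial_aF_{z^k}=-(1-\alpha)\,p_k^{1-\alpha}\,\frac S{z-a}.
\]
Since $S/(z-a)=\bigl(\frac{z-\bar a}{z-a}\bigr)^\alpha$, formula
\eqref{eq:gen} yields
\[
\frac{d}{dz}\frac S{z-a}=-\alpha(a-\bar a)\sum_{l\ge1}p_l^\alpha z^{-l-1}.
\]
Comparing the coefficients of $z^{-l-1}$ in $\partial_aF_{z^k}'$, we
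obtain
\[
\partial_a\cM_a(z^k,z^l)
=-\pi\alpha(1-\alpha)(a-\bar a)\,p_k^{1-\alpha}p_l^\alpha .
\]
The function $S$ is unchanged when $(a,\alpha)$ and $(\bar a,1-\alpha)$
are exchanged. Therefore
\[
\partial_{\bar a}\cM_a(z^k,z^l)
=\pi\alpha(1-\alpha)(a-\bar a)\,\overline{p_k^\alpha p_l^{1-\alpha}} .
\]
Euler's identity for homogeneous polynomials now gives \eqref{eq:M}.
\end{proof}

\begin{lemma}\label{l:model}
Let $a=i$ and $\ell_P(\phi)=\int_\HH\Delta(\chi\psi_P)\,\bar\phi$. Then
$\xi_P=(1-\chi)\psi_P-\Psi_P$ is the unique element of $\cH_i$ such that
\begin{equation}\label{eq:xi}
\int_\HH\nabla\xi_P\cdot\nabla\bar\phi=\ell_P(\phi)
\quad\text{for all }\phi\in\cH_i .
\end{equation}
Moreover, $\ell_P(\Psi_Q)=\cM_i(P,Q)$.
\end{lemma}

\begin{proof}
Near $i$, the functions $F_P(z)$ and $F_P(\bar z)$ are smooth multiples
of $(z-i)^{1-\alpha}$ and of $(\bar z+i)^\alpha$ respectively. Both gain
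the factor $e^{-2\pi i\alpha}$ after a positive turn around $i$. So
$e^{i\alpha\arg(z-i)}\Psi_P$ is smooth in $\overline\HH\setminus\{i\}$,
and it vanishes on $\R$.

With $\nu=\min(\alpha,1-\alpha)$, we have $\xi_P=O(|z-i|^\nu)$ and
$\nabla\xi_P=O(|z-i|^{\nu-1})$ at $i$. At infinity, $\xi_P=O(|z|^{-1})$
and $\nabla\xi_P=O(|z|^{-2})$. Cutting off near $i$, near $\R$ and near
infinity shows that $\xi_P\in\cH_i$. Since $\psi_P$ and $\Psi_P$ are
harmonic, $-\Delta\xi_P=\Delta(\chi\psi_P)$. This gives \eqref{eq:xi} for
$\phi\in\mathcal C_i$, and by density for all $\phi$. Uniqueness is
clear.

For $R>3$, Green's formula in $\HH\cap\{2<|z|<R\}$ gives
\[
\ell_P(\Psi_Q)=\int_{\HH\cap\partial D_R}
\bigl(\psi_P\,\partial_r\overline{\Psi_Q}
-\overline{\Psi_Q}\,\partial_r\psi_P\bigr).
\]
Take $P=z^k$ and $Q=z^l$, so that
$\Psi_Q=\Im z^l+\sum_{n\ge1}c_n(z^l)\Im z^{-n}$. By orthogonality the
integral equals $\pi k\,\overline{c_k(z^l)}=\overline{M_{lk}(i)}=M_{kl}(i)$.
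The general case follows by sesquilinearity.
\end{proof}

\section{Properties of the matrix $M$}\label{s:M}

\begin{lemma}\label{l:det}
We have $\det(M_{kl}(i))_{k,l\le r}=\prod_{k\le r}(-1)^{k-1}\sigma_k$.
The function $\delta_r$ is a homogeneous polynomial of degree
$2\sum_{k\le r}(j_k-k)$ in $(\cos\theta,\sin\theta)$, and it satisfies
\eqref{eq:delta0}.
\end{lemma}

\begin{proof}
The polynomial $R_{z^k}$ is monic of degree $k-1$. By row operations, we
may therefore replace $F_{z^k}$ by $Sz^{k-1}$ in \eqref{eq:form} without
changing the determinant. Collapsing the contour onto $[-i,i]$ gives
\[
\frac1{2i}\oint S\,z^n\,dz
=i^n\sin(\pi\alpha)\int_{-1}^1s^n(1-s)^{1-\alpha}(1+s)^\alpha\,ds .
\]
The Hankel determinant of the moments of a weight is the product of the
squared norms $h_n$ of its monic orthogonal polynomials. Hence
\[
\det(M_{kl}(i))_{k,l\le r}
=\prod_{k\le r}(-1)^{k-1}\,k\sin(\pi\alpha)\,h_{k-1}.
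\]
For this Jacobi weight we have \cite[Chapter IV]{Sz}
\[
h_{k-1}=4^k\,\frac{(k-1)!\,k!\,\Gamma(k+\alpha)\Gamma(k+1-\alpha)}
{(2k-1)!\,(2k)!}.
\]
Euler's reflection formula gives $k\sin(\pi\alpha)h_{k-1}=\sigma_k$,
which proves the first claim.

By \eqref{eq:cov},
\[
M_{j_kj_l}(a)=\sum_{n,n'\ge1}C_{kn}M_{nn'}(i)C_{ln'},\qquad
C_{kn}=\tbinom{j_k}nb^{j_k-n}d^n .
\]
By the Cauchy--Binet formula, $\det(M_{j_kj_l}(a))_{k,l\le r}$ is a
homogeneous polynomial of degree $2\sum_{k\le r}j_k$ in $(b,d)$, and it
is divisible by $d^{r(r+1)}$. Only the columns $n=1,\dots,r$ of $C$
contribute to this lowest power of $d$. Its coefficient is therefore
$V_r^2\,b^{2\sum(j_k-k)}\det(M_{kl}(i))_{k,l\le r}$. Dividing by $T_r$
proves the remaining claims.
\end{proof}

\begin{lemma}\label{l:zeros}
The polynomials $p_j^\gamma(a)$ do not vanish for $a\ne0$. The function
$M_{jj}(e^{i\theta})$ has exactly $2j-2$ zeros in $(0,\pi)$, all simple.
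\end{lemma}

\begin{proof}
Write $p_j^\gamma(e^{i\theta})=e^{-i(j-1)\theta}g(e^{2i\theta})$, where
$g(\zeta)=\sum_{n<j}g_n\zeta^n$ has the positive coefficients appearing
in \eqref{eq:gen}. They satisfy
\[
\frac{g_{n+1}}{g_n}
=\frac{n+1+\gamma}{n+1}\cdot\frac{j-1-n}{j-1-n-\gamma}>1 .
\]
By the Enestr\"om--Kakeya theorem, the $j-1$ zeros $\zeta_n$ of $g$ lie
in the open unit disk. Thus $p_j^\gamma(e^{i\theta})\ne0$, and
\[
\frac{d}{d\theta}\arg p_j^\gamma(e^{i\theta})
=\sum_n\Bigl(2\Re\frac1{1-\zeta_ne^{-2i\theta}}-1\Bigr)\ge0 .
\]
By the argument principle, the total increase of this argument on
$[0,\pi]$ is $(j-1)\pi$. So the argument of
$Z(\theta)=e^{i\theta}(p_j^\alpha p_j^{1-\alpha})(e^{i\theta})$ increases
from $0$ to $(2j-1)\pi$, with derivative at least $1$. Since
$M_{jj}(e^{i\theta})$ is a positive multiple of $\sin\theta\,\Im Z(\theta)$,
the lemma follows.
\end{proof}

\section{Local behavior of the limit eigenfunctions}\label{s:local}

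We extend each $u\in E$ to $\C$ as an odd function of $y$, and $q$ as an
even one. We put
\[
w_u=u_y+iu_x=2i\,\partial u ,
\]
so that $w_u=P'$ would correspond to $u=\Im P$. Since the odd part of a
test function on $\C$ restricts to an element of $\cH$, we have
\begin{equation}\label{eq:dbar}
\bar\partial w_u=-\tfrac{i\lambda}2\,qu
\quad\text{in the sense of distributions on }\C .
\end{equation}

Suppose that $|h|\le C|y|q$ on a disk $D$. Then the Cauchy transform
$\frac1\pi\int_D\frac{h(\zeta)}{z-\zeta}\,d\zeta$, where $d\zeta$ is the
area measure, is continuous on $\C$. Indeed, by \eqref{eq:kato} the
integrands are uniformly integrable as $z$ varies. The same estimate
shows that
\[
\varepsilon(R):=\sup_{b\in\R,\,z\in\C}\frac\lambda{2\pi}
\int_{D_R(b)}\frac{|\Im\zeta|\,q(\zeta)}{|z-\zeta|}\,d\zeta\to0
\quad\text{as }R\to0 .
\]

\begin{lemma}\label{l:C1}
Every $u\in E$ belongs to $C^1(\C)$.
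\end{lemma}

\begin{proof}
The Green function of $\HH$ satisfies
\[
G(z,\zeta)=\frac1{2\pi}\log\frac{|z-\bar\zeta|}{|z-\zeta|}
\le\frac y{\pi|z-\zeta|}.
\]
For $A\subset\HH$ let $\mathcal G_Av=\lambda\int_AG(\cdot,\zeta)\,qv\,d\zeta$.
By Lemma \ref{l:weights}, the norm of $\mathcal G_A$ is at most
$C\omega(A)$, both on $\cH$ and with respect to $\sup|v|/y$. Choose a
compact set $K\subset\HH$ such that both norms are at most $1/2$ for
$A=\HH\setminus K$. From $u=\mathcal G_Ku+\mathcal G_Au$ we get
$u=\sum_{n\ge0}\mathcal G_A^n\mathcal G_Ku$. Since $u$ is bounded on $K$,
we have $|\mathcal G_Ku|\le Cy$, and so $|u|\le Cy$. By \eqref{eq:dbar},
$w_u$ is locally the sum of a holomorphic function and of a continuous
Cauchy transform.
\end{proof}

\begin{lemma}\label{l:carleman}
Let $u\in E$, $b\in\R$, and let $k\ge0$ be an integer such that
$w_u=O(|z-b|^k)$ at $b$. Put $g=w_u/(z-b)^k$, and let $D=D_R(b)$ with
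$\varepsilon(R)\le1/4$.
\begin{enumerate}[\rm(i)]
\item The function $g$ extends continuously to $b$, with $g(b)\in\R$.
There is a function $h\in C(\overline D)$, holomorphic in $D$, such that
\[
\sup_D|g-h|\le\varepsilon(R)\sup_D|g|,\qquad
\sup_D|g|\le2\max_{\partial D}|g| .
\]
\item If $g(b)=0$, then $w_u=O(|z-b|^{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $b=0$. For $\zeta\in D$, the vertical segment $I_\zeta$
from $\zeta$ to $\R$ lies in $\{|z|\le|\zeta|\}$. Integrating $u_y$ along
it and using \eqref{eq:dbar}, we find, for $\zeta\neq0$,
\begin{equation}\label{eq:dg}
|\bar\partial g(\zeta)|\le\tfrac\lambda2\,|\Im\zeta|\,q(\zeta)
\sup_{I_\zeta}|g| .
\end{equation}
Let $J$ be the Cauchy transform of $\bar\partial g$ on $D$. It is
continuous, and $|J|\le\varepsilon(R)\sup_D|g|$. The function $h=g-J$ is
bounded and holomorphic in $D\setminus\{0\}$, so it is holomorphic in
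$D$. The maximum principle for $h$ gives
\[
\sup_D|g|\le\max_{\partial D}|g|+2\varepsilon(R)\sup_D|g| .
\]
Since $w_u$ is real on $\R$, this proves (i).

Now let $g(0)=0$. For $\eta>0$ put $K_\eta=\sup_D|g(z)|/(|z|+\eta)<\infty$.
In \eqref{eq:dg} we have $\sup_{I_\zeta}|g|\le K_\eta(|\zeta|+\eta)$.
Moreover,
\[
(|\zeta|+\eta)\Bigl|\frac1{z-\zeta}+\frac1\zeta\Bigr|
\le\frac{|z|+\eta}{|z-\zeta|}+\frac\eta{|\zeta|}.
\]
Hence $|J(z)-J(0)|\le2\varepsilon(R)K_\eta(|z|+\eta)$. By the Schwarz
lemma, $|h(z)-h(0)|\le2|z|R^{-1}\sup|h|$. Adding these estimates gives
$K_\eta\le2R^{-1}\sup|h|+K_\eta/2$. Letting $\eta\to0$ proves (ii).
\end{proof}

Suppose that $w_u$ vanishes to infinite order at $b$. The constants in
(i) do not depend on $k$, so
$|w_u(z)|\le2(|z-b|/R)^k\max_{\partial D}|w_u|$ in $D$ for all $k$. Then
$u=0$ in $D$, and $u\equiv0$ by interior unique continuation.
Consequently, for every $u\in E\setminus\{0\}$ there are $j\ge1$ and
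$\beta\in\R\setminus\{0\}$ such that
\[
w_u(z)=j\beta(z-b)^{j-1}(1+o(1))\quad\text{as }z\to b .
\]
The spaces $E_k=\{u\in E:w_u=O(|z|^{k-1})\}$ thus decrease from $E$ to
$\{0\}$. By Lemma \ref{l:carleman}, $\dim E_k/E_{k+1}\le1$. Choosing a
unit vector in each non-trivial orthogonal complement
$E_k\ominus E_{k+1}$, we obtain the basis in \eqref{eq:orders}.

A tangential approach requires control of $E$ at real points close to
$0$.

\begin{lemma}\label{l:flag}
Let $b\to0$ along a sequence in $\R\setminus\{0\}$, and let
$\kappa_r=V_r/V_{r-1}$, with $V_0=1$. Eventually there are bases
$v_1,\dots,v_m$ of $E$, depending on $b$, such that $v_r\to u_r$ and
\[
\frac{w_{v_r}(bz)}{b^{j_r-1}(z-1)^{r-1}}
\]
converges uniformly on $\overline{D_1(1)}$ to a polynomial whose value at
$1$ is $r\beta_r\kappa_r$. In particular, the orders of $E$ at $b$ are
eventually $1,\dots,m$.
\end{lemma}

\begin{proof}
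Let $D=D_1(1)$ and $\mathcal V_b=\{w_u(b\,\cdot):u\in E\}$. We first
prove a stability property. Let $W_b\in\mathcal V_b$ satisfy
$W_b=O(|z-1|^k)$, and suppose that $W_b$ converges uniformly on
$\overline D$ to a polynomial $W$. We claim that $W/(z-1)^k$ is a
polynomial, and that
\begin{equation}\label{eq:stab}
W_b/(z-1)^k\to W/(z-1)^k\quad\text{uniformly on }\overline D .
\end{equation}
Indeed, apply Lemma \ref{l:carleman}(i) with $R=|b|$. The quotients are
uniformly bounded, and they differ by $o(1)$ from holomorphic functions.
These functions converge uniformly on $\partial D$, and hence on
$\overline D$. This proves the claim.

By \eqref{eq:orders},
\[
W_{r,b}:=\frac{w_{u_r}(b\,\cdot)}{\beta_rb^{j_r-1}}\to(z^{j_r})'
\quad\text{uniformly on }\overline D .
\]
We construct by induction on $r$ functions
\[
X_{r,b}=W_{r,b}+\sum_{k<r}x_{rk}(b)W_{k,b}=O(|z-1|^{r-1}),
\]
with real convergent coefficients $x_{rk}(b)$, such that the value of
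$X_{r,b}/(z-1)^{r-1}$ at $1$ tends to $r\kappa_r\neq0$.

Start from $W_{r,b}$. For $k=1,\dots,r-1$ in turn, the current function
is $O(|z-1|^{k-1})$. Subtract the real multiple of $X_{k,b}$ that makes
its quotient by $(z-1)^{k-1}$ vanish at $1$. The multiplier converges, by
\eqref{eq:stab} and since $\kappa_k\ne0$. The difference is $O(|z-1|^k)$
by Lemma \ref{l:carleman}(ii). After $r-1$ steps we obtain $X_{r,b}$.

By \eqref{eq:stab}, its limit is the derivative of a polynomial
\[
z^{j_r}+\sum_{k<r}x_{rk}z^{j_k}
=\mathrm{const}+\kappa(z-1)^r+O(|z-1|^{r+1}).
\]
The polynomials found so far put the matrix
$\bigl(\binom{j_k}l\bigr)_{k,l\le r}$ of Taylor coefficients at $1$ in
triangular form. Hence $\kappa_1\cdots\kappa_{r-1}\kappa=V_r$, that is,
$\kappa=\kappa_r$. This completes the induction. It remains to take
\[
v_r=u_r+\sum_{k<r}x_{rk}(b)\,\frac{\beta_r}{\beta_k}\,b^{j_r-j_k}u_k
\]
and to use \eqref{eq:stab} once more.
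\end{proof}

\begin{proposition}\label{p:basis}
Let $a\to0$ along a sequence with $\theta\to\theta_*\in[0,\pi]$. There
are $v_r\in E$, depending on $a$, and real polynomials $P_r$, such that
$v_r\to u_r$,
\[
v_r(b+d\,\cdot)/t_r\to\psi_{P_r}\quad\text{in }C^1_{\rm loc}(\overline\HH),
\qquad
\det\bigl(\cM_i(P_k,P_l)\bigr)_{k,l\le r}
=\beta_1^2\cdots\beta_r^2\,\delta_r(\theta_*).
\]
Moreover $v_1=u_1$, and $P_1$ is, up to an additive constant, the
polynomial in \eqref{eq:P} with $j=j_1$ and $\beta=\beta_1$.
\end{proposition}

\begin{proof}
If $\theta_*\in(0,\pi)$, take $v_r=u_r$ and
$P_r=\beta_r(\cos\theta_*+z\sin\theta_*)^{j_r}/\sin^r\theta_*$. The
claims follow from \eqref{eq:orders}, \eqref{eq:cov} and Lemma
\ref{l:coef}.

If $\theta_*\in\{0,\pi\}$, then $d/b\to0$, and we take $v_r$ from Lemma
\ref{l:flag}. Locally uniformly in $z$,
\[
w_{v_r}(b+dz)=b^{j_r-r}(dz)^{r-1}\bigl(r\beta_r\kappa_r+o(1)\bigr).
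\]
The convergence thus holds with
$P_r=(\cos\theta_*)^{j_r-r}\beta_r\kappa_rz^r$. The determinant is then
given by Lemma \ref{l:det}, because $\kappa_1\cdots\kappa_r=V_r$.
\end{proof}

\section{Blow-up analysis}\label{s:blow}

We first check that spectral convergence holds in our generality.

\begin{lemma}\label{l:conv}
For every $k$, $\lambda_k^a\to\lambda_k$ as $d\to0$.
\end{lemma}

\begin{proof}
Let $\eta(y)$ be $0$ for $y\le2d$, be $1$ for $y\ge\sqrt d$, and be
affine in $\log y$ in between. Multiplication by $\eta$ maps $\cH$ into
$\cH_a$ and $\cH_a$ into $\cH$. By \eqref{eq:hardy} and \eqref{eq:sob},
uniformly in $v$,
\[
\|\eta v\|\le(1+C/|\log d|)\|v\|,\qquad
|\eta v|_q^2\ge|v|_q^2-o(1)\|v\|^2 .
\]
The max--min principle for the quotient $|v|_q^2/\|v\|^2$, applied in
both directions, gives $1/\lambda_k^a\to1/\lambda_k$.
\end{proof}

On $\cH_a$ we consider the Hermitian form
\[
\cB(v,\phi)=\int_\HH\nabla v\cdot\nabla\bar\phi-\lambda\langle v,\phi\rangle .
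\]
Let $\Pi$ be the $L^2(q)$-orthogonal projection onto the span of the
eigenfunctions for $\lambda_N^a,\dots,\lambda_{N+m-1}^a$. By Lemma
\ref{l:conv}, all other eigenvalues satisfy
$|1-\lambda/\lambda_k^a|\ge c>0$ for small $d$. Expanding in
eigenfunctions, we get $\cB(\Pi v,\phi)=\cB(v,\Pi\phi)$ and
\begin{equation}\label{eq:gap}
\|\Pi\phi\|\le C|\phi|_q,\qquad
\|\xi\|\le C\sup_{\|\phi\|\le1}|\cB(\xi,\phi)|\quad\text{if }\Pi\xi=0,
\end{equation}
with $C$ independent of $a$.

Let $\chi_a=\chi((\cdot-b)/d)$. For $u\in E$ we define
\[
\tilde u=(1-\chi_a)u\in\cH_a,\qquad U_u=\Pi\tilde u .
\]
The equation $-\Delta u=\lambda qu$ gives
\begin{equation}\label{eq:ell}
\cB(\tilde u,\phi)=\ell_u^a(\phi)
:=\int_\HH(2\nabla\chi_a\cdot\nabla u+u\,\Delta\chi_a)\,\bar\phi
\quad\text{for all }\phi\in\cH_a .
\end{equation}

\begin{proposition}\label{p:blow}
Let $a\to0$ along a sequence. Let $u,v\in E$ be bounded sequences and let
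$t,t'\to0^+$. Suppose that $u(b+d\,\cdot)/t\to\psi_P$ and
$v(b+d\,\cdot)/t'\to\psi_Q$ in $C^1_{\rm loc}(\overline\HH)$. Then
\[
|U_u-u|_q\to0,\qquad U_u(b+d\,\cdot)/t\rightharpoonup\Psi_P,\qquad
\cB(U_u,U_v)=tt'\bigl(\cM_i(P,Q)+o(1)\bigr),
\]
where the weak convergence holds in $L^2$ of every bounded subset of
$\HH$.
\end{proposition}

\begin{proof}
The density in \eqref{eq:ell} is $O(t/d^2)$ and is supported in
$\overline{D_{3d}(b)}$. By \eqref{eq:hardy},
$|\ell_u^a(\phi)|\le Ct\|\phi\|$. The function $\xi=\tilde u-U_u$
satisfies $\Pi\xi=0$ and
\begin{equation}\label{eq:xia}
\cB(\xi,\phi)=\ell_u^a(\phi)-\ell_u^a(\Pi\phi).
\end{equation}
Hence $\|\xi\|\le Ct$ by \eqref{eq:gap}. Since $|\chi_au|_q\to0$ by
\eqref{eq:sob}, the first claim follows.

The functions $\xi(b+d\,\cdot)/t$ are bounded in $\cH_i$. Fix
$\phi_0\in\mathcal C_i$ and test \eqref{eq:xia} with
$\phi=\phi_0((\cdot-b)/d)$. We have $\|\phi\|=\|\phi_0\|$, while
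$|\phi|_q\to0$ by \eqref{eq:sob}. Thus $\langle\xi,\phi\rangle$ and
$\ell_u^a(\Pi\phi)$ are both $o(t)$, and
$\ell_u^a(\phi)/t\to\ell_P(\phi_0)$. So every weak limit point solves
\eqref{eq:xi}, and $\xi(b+d\,\cdot)/t\rightharpoonup\xi_P$ in $\cH_i$.
The second claim follows from $(1-\chi)\psi_P-\xi_P=\Psi_P$ and
\eqref{eq:hardy}.

Finally, $\cB(U_u,U_v)=\cB(\tilde u,U_v)=\ell_u^a(U_v)$. After rescaling,
the density of $\ell_u^a/t$ converges uniformly to $\Delta(\chi\psi_P)$.
By the second claim applied to $v$, and by Lemma \ref{l:model},
\[
\ell_u^a(U_v)/(tt')\to\ell_P(\Psi_Q)=\cM_i(P,Q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:profile}]
We apply Propositions \ref{p:basis} and \ref{p:blow} with $u=u_1$ and
$t=t_1=d|a|^{j-1}$. As $m=1$, the function $U_u$ is an eigenfunction for
$\lambda_N^a$. Since $|U_u-u|_q\to0$, we have $\varphi^a=(1+o(1))U_u$
with a scalar factor. This gives \eqref{eq:P} in the weak sense.

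The rescaled functions, continued across the cut, solve a Schr\"odinger
equation with potential $\lambda_N^ad^2q(b+dz)$. By \eqref{eq:koebe},
this potential tends to $0$ locally uniformly in $\HH$. Interior elliptic
estimates upgrade the convergence to $C^1_{\rm loc}(\HH\setminus\{i\})$.
\end{proof}

\section{Sharp asymptotics of the eigenvalues}\label{s:end}

Every sequence $a\to0$ has a subsequence along which $\theta$ converges,
and the functions $\delta_r(\theta)$ and $p_j^\gamma(e^{i\theta})$ are
continuous on $[0,\pi]$. It is therefore enough to prove the asymptotic
formulas along sequences with $\theta\to\theta_*\in[0,\pi]$.

\begin{proof}[Proof of Theorem \ref{t:multiple}]
The properties of $\delta_r$ follow from Lemma \ref{l:det}.

(i) Take $v_r$ and $P_r$ from Proposition \ref{p:basis}, and set
\[
\mathsf G_{kl}=\langle U_{v_k},U_{v_l}\rangle,\qquad
\mathsf W_{kl}=\cB(U_{v_k},U_{v_l}).
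\]
By Proposition \ref{p:blow}, $\mathsf G$ tends to the identity and
$\mathsf W_{kl}=t_kt_l(\cM_i(P_k,P_l)+o(1))$. In particular, the
functions $U_{v_k}$ eventually form a basis of the range of $\Pi$. Hence
$\mu_1,\dots,\mu_m$ are exactly the eigenvalues of
$\mathsf G^{-1}\mathsf W$. The Cauchy--Binet formula gives
\[
e_r(\mu)=\sum_{|I|=|J|=r}\det(\mathsf G^{-1})_{IJ}\,\det\mathsf W_{JI}.
\]
We have $t_{k+1}\le d\,t_k$ for $|a|\le1$. So all terms are $o(T_r)$,
except the one with $I=J=\{1,\dots,r\}$. By Proposition \ref{p:basis},
that term equals $T_r(\Lambda_r+o(1))$, where
$\Lambda_r=\beta_1^2\cdots\beta_r^2\,\delta_r(\theta_*)$.

(ii) Put $\Lambda_0=e_0=1$, and suppose that $\Lambda_{r-1}\ne0$. By (i)
and since $t_{k+1}/t_k\to0$, we have, coefficientwise in $x$,
\[
\frac{t_r^{2(r-1)}}{T_{r-1}}\prod_{k=1}^m\Bigl(x-\frac{\mu_k}{t_r^2}\Bigr)
=\sum_{k=0}^m(-1)^k\,\frac{e_k(\mu)\,t_r^{2(r-1-k)}}{T_{r-1}}\,x^{m-k}
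\to(-1)^{r-1}x^{m-r}(\Lambda_{r-1}x-\Lambda_r).
\]
By Hurwitz's theorem, $r-1$ of the roots $\mu_k/t_r^2$ tend to infinity.
Of the others, one tends to $\Lambda_r/\Lambda_{r-1}$ and $m-r$ tend to
$0$. Given the ordering of the $\mu_k$, this means that
$\mu_r/t_r^2\to\Lambda_r/\Lambda_{r-1}$.

(iii) The orders are preserved by the M\"obius automorphisms of $\HH$. By
Lemma \ref{l:flag}, the points where they differ from $1,\dots,m$ have no
accumulation point in the compact set $\R\cup\{\infty\}$. So there are
finitely many of them. If $j_k=k$ for all $k$, then $V_r=1$, and
$\delta_r$ is constant by Lemma \ref{l:det}. The formula follows from
(ii) and \eqref{eq:delta0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
Statement (i) is the case $m=1$ of Theorem \ref{t:multiple}(i).

(ii) We move the pole by a local diffeomorphism, as in \cite{BNNT,Lena}.
Fix a real function $\eta\in C_c^\infty(D_{1/2}(i))$ equal to $1$ near
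$i$. For small $\tau\in\C$, let
\[
X(z)=\tau d\,\eta\bigl((z-b)/d\bigr),\qquad\Phi=\mathrm{id}+X .
\]
The pull-back of $A_{a+\tau d}$ by $\Phi$ is closed, has circulation
$\alpha$, and equals $A_a$ near $a$. It is therefore gauge equivalent to
$A_a$. So $\lambda_N^{a+\tau d}$ is the $N$-th eigenvalue, on the fixed
space $\cH_a$, of the form
$\int|(D\Phi)^{-T}\nabla v|^2\det D\Phi$ relative to the form
$\int(q\circ\Phi)|v|^2\det D\Phi$.

These bounded forms are $C^1$ in $\tau$, and $\lambda_N^a$ is simple for
small $a$ by Lemma \ref{l:conv}. Hence the eigenvalue is a $C^1$ function
of the pole. Differentiating the two forms at $\tau=0$, we obtain
\begin{equation}\label{eq:had}
2\Re(\tau d\,\partial_a\lambda_N^a)
=-8\Re\int_\HH\partial\varphi^a\,\partial\overline{\varphi^a}\,\bar\partial X
-\lambda_N^a\int_\HH|\varphi^a|^2\operatorname{div}(qX).
\end{equation}
Here we used the identity
$|\nabla v|^2\operatorname{div}X-2\Re(\nabla v\cdot DX\,\nabla\bar v)
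=-8\Re(\partial v\,\partial\bar v\,\bar\partial X)$.

Let $t=d|a|^{j-1}$, and let $P$ be as in \eqref{eq:P}. By
\eqref{eq:koebe}, \eqref{eq:hardy} and the bound $\|\xi\|\le Ct$ in the
proof of Proposition \ref{p:blow}, the last integral in \eqref{eq:had} is
$O(d^2|f'(a)|^2t^2)=o(t^2)$. By Theorem \ref{t:profile}, the first
integral divided by $t^2$ tends to
\[
\tau\int_\HH\partial\Psi_P\,\partial\overline{\Psi_P}\,\bar\partial\eta
=-\frac\tau4\int_\HH F_P'\,(F_P^*)'\,\bar\partial\eta .
\]
Since $SS^*=z^2+1$, the function $F_P'(F_P^*)'$ is rational. Its only
possible pole in $\HH$ is a simple one at $i$, with residue
$2i\alpha(1-\alpha)R_P(i)R_P^*(i)$. The integral of this function against
$\bar\partial\eta$ is $-\pi$ times the residue. As $\tau$ is arbitrary,
we conclude that
\[
\frac{d\,\partial_a\lambda_N^a}{t^2}\to
-2\pi i\,\alpha(1-\alpha)\,R_P(i)R_P^*(i).
\]
By \eqref{eq:cov} and \eqref{eq:dM},
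$R_P(i)R_P^*(i)=\beta^2(p_j^{1-\alpha}p_j^\alpha)(e^{i\theta_*})$. This
number is not zero by Lemma \ref{l:zeros}, and (ii) follows.

(iii) The statement on the zeros $\theta_k$ is Lemma \ref{l:zeros}. Put
$g_s(\theta)=(\lambda_N^{se^{i\theta}}-\lambda_N)/(\beta^2s^{2j})$. By
(i), (ii) and \eqref{eq:dM}, as $s\to0^+$,
\[
\frac{g_s(\theta)}{\sin^2\theta}\to\delta_1(\theta),\qquad
g_s'(\theta)\to\frac{d}{d\theta}M_{jj}(e^{i\theta}),
\]
uniformly on $(0,\pi)$. We know that $\delta_1(0)=\delta_1(\pi)>0$ and
that the zeros $\theta_k$ of $\delta_1$ are simple. Hence, for small $s$,
the function $g_s$ has exactly one zero $\Theta_k(s)$ near each
$\theta_k$. These zeros are simple, and there are no others. The implicit
function theorem shows that $\Theta_k$ is $C^1$, and the mean value
theorem gives the last formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) Let $\alpha=1/2$, $a=e^{i\theta}$ and $x=\cos\theta$. The generating
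function in \eqref{eq:gen} is then $(1-\bar as)(1-2xs+s^2)^{-3/2}$, so
that $p_j^{1/2}=L_j'(x)-\bar aL_{j-1}'(x)$. Hence
\[
M_{jj}(e^{i\theta})=\frac\pi{2j}(1-x^2)\bigl(L_j'(x)^2-L_{j-1}'(x)^2\bigr).
\]
The stated formula follows from the identities
$(1-x^2)L_j'=j(L_{j-1}-xL_j)$ and $(1-x^2)L_{j-1}'=j(xL_{j-1}-L_j)$.

In \cite{AFNN} the domain coincides with $\{x_1>0\}$ near $c_0=0$. Thus
$f$ extends holomorphically across $0$, and we can choose it with
$f(0)=0$ and $f'(0)=-i$. This leaves $j$ and $|\beta|$ unchanged. If the
pole is $sp$, then $|a|/s\to1$ and $\cos\theta\to-p_2$ as $s\to0^+$.
Theorem \ref{t:simple}(i) now gives \eqref{eq:legendre}.

(ii) Otherwise, a sequence of critical points in $\HH$ converges to a
point of $\R\cup\{\infty\}$. After a M\"obius transformation this point
is $0$, which contradicts Theorem \ref{t:simple}(ii).
\end{proof}

\appendix
\section{Hardy-type and weighted inequalities}

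By the diamagnetic inequality, if $v\in\cH_a$, then $|v|\in\cH$ and
$\||v|\|\le\|v\|$. Hardy's inequality in the half-plane therefore gives
\begin{equation}\label{eq:hardy}
\int_\HH\frac{|v|^2}{y^2}\le4\|v\|^2\quad\text{for }v\in\cH\cup\cH_a .
\end{equation}

For a measurable set $A\subset\HH$, let
$\omega(A)=(\int_A|f'|^2)^{1/2}=|f(A)|^{1/2}$. Since $\Omega$ has finite
area, $\omega(A)$ is small if $A$ has small measure, if $A$ lies in a
thin strip $\{y<s\}$, or if $A$ lies outside a large compact subset of
$\HH$.

By Koebe's distortion theorem \cite[Chapter 1]{Pom}, $y|f''|\le4|f'|$.
So $|f'|$ is comparable to $|f'(z)|$ on $D_{y/2}(z)$, with absolute
constants. Consequently,
\begin{equation}\label{eq:koebe}
y|f'(z)|\le C\,\omega(D_{y/2}(z)),\qquad q+y|\nabla q|\le C|f'|^2 .
\end{equation}
In particular, $y|f'|$ is bounded, and it tends to $0$ as $y\to0$,
uniformly in $x$.

\begin{lemma}\label{l:weights}
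There is a constant $C$, depending only on $|\Omega|$ and $\rho$, such
that for every measurable $A\subset\HH$
\begin{gather}
\int_Aq|v|^2\le C\omega(A)\|v\|^2\quad\text{for }v\in\cH\cup\cH_a,
\label{eq:sob}\\
\sup_{z\in\C}\int_A\frac{\Im\zeta\;q(\zeta)}{|z-\zeta|}\,d\zeta
\le C\omega(A).\label{eq:kato}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:sob}, apply the Cauchy--Schwarz inequality on $f(A)$ and
the Sobolev inequality
$\|g\|_{L^4(\Omega)}\le C|\Omega|^{1/4}\|\nabla g\|_{L^2(\Omega)}$ to
$g=|v|\circ f^{-1}\in H^1_0(\Omega)$.

In \eqref{eq:kato}, the points with $|z-\zeta|\ge\frac13\Im\zeta$
contribute at most $3\int_Aq\le C\omega(A)$. There are other points only
if $z\in\HH$, and they lie in $D=D_{y/2}(z)$. Since
$\int_{A\cap D}|z-\zeta|^{-1}d\zeta\le C|A\cap D|^{1/2}$, their
contribution is at most
\[
Cy|f'(z)|^2|A\cap D|^{1/2}\le Cy|f'(z)|\,\omega(A)\le C\omega(A).\qedhere
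\]
\end{proof}

\end{document}
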